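\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}_n}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}

\title{Minimax estimation of a mean pattern on compact Lie groups:\\ the exact range of deconvolution and the rates beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mean pattern of Sobolev smoothness $s$ on a compact connected Lie group of dimension $d$ is observed $n$ times, each time after a random translation and in Gaussian white noise. The translations have a known density with degree of ill-posedness $\nu$. Bigot, Christophe and Gadat proved that the minimax quadratic risk has the deconvolution order $n^{-2s/(2s+2\nu+d)}$ when $s>2\nu+d$. We show that, on every such group, this is the right order if and only if $s\ge\nu-d/2$. Below this threshold, a multiscale estimator based on second moments is faster by a power of $n$, and two new rates appear. Apart from a logarithmic factor when $\nu=d$, we prove that these rates are optimal for all $s$ and $\nu$ on tori, and on every group when $\nu\le d$ or $s>(2\nu-d)/6$.
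\end{abstract}

\section{Introduction}

Curves and images often come as noisy copies of one template, each moved by an unobserved transformation. Grenander's pattern theory \cite{Gre} describes these transformations through the action of a Lie group. The statistical task is to recover the template, or mean pattern, as the number of copies grows. This paper asks when that task is exactly as hard as deconvolution, and how hard it is otherwise.

Let $G$ be a compact connected Lie group of dimension $d\ge1$, with normalized Haar measure $\ud g$. We study the model of Bigot, Christophe and Gadat \cite{BCG},
\begin{equation}\label{model}
\ud Y_m(g)=f^\star(\tau_m^{-1}g)\ud g+\varepsilon\ud W_m(g),\qquad g\in G,\quad m=1,\dots,n.
\end{equation}
Here $f^\star:G\to\mathbb C$ is unknown, $\varepsilon>0$ is fixed, the $W_m$ are complex white noises, and the $\tau_m$ have a known density $h\in\mathbb L^2(G)$. All these variables are independent.

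The mean of $Y_m$ is the convolution of $f^\star$ with $h$. If $f^\star$ has smoothness $s$ and $h$ is smooth of order $\nu$, inverting this convolution gives the rate $n^{-2s/(2s+2\nu+d)}$, as in deconvolution over groups \cite{KK}. Bigot and Gadat \cite{BG} proved this rate optimal on the circle for $s>2\nu+1$, and \cite{BCG} proved it on any $G$ for $s>2\nu+d$. We know of no later work that weakens these conditions. It is natural to expect that they can simply be dropped. We show that they can be relaxed to $s\ge\nu-d/2$ and no further, and we give the rates that take over below this threshold.

Model \eqref{model} is also studied under the name of multi-reference alignment, and two of our starting points come from that literature. The first is that the Kullback--Leibler divergence is controlled by moment tensors, so that signals with few additive relations among their frequencies are hard to distinguish \cite{BRW}. The second is that second moments carry phase information when $h$ is not uniform. This was shown for cyclic shifts in \cite{ABL}, and for generic band-limited signals under $SO(3)$ in \cite{BEK}. Second moments are used for functional data in \cite{ALSS}, and \cite{DFZ} gives minimax rates for uniform shifts and band-limited signals with Fourier coefficients of prescribed size. These works do not give the worst-case risk in \eqref{model} over a Sobolev ball. The difficulty is that such a ball contains signals with arbitrary spectral gaps, across which second moments transmit phases poorly. Our estimator therefore uses second moments only to locate a small subspace close to $f^\star$, and then deconvolves inside that subspace.

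Section~\ref{sec:est} defines the risk and the estimator. Section~\ref{sec:bounds} states the bounds and the cases that remain open. The proofs are in Appendix~\ref{app:proofs}, and Appendix~\ref{app:back} lists the facts (B1)--(B5) from harmonic analysis that they use.

\section{Mean pattern estimation via first and second moments}\label{sec:est}

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$. The positive constants $c,C$ never depend on $n$ or $f^\star$, and $n$ is always assumed large.

\subsection{Sobolev balls and minimax risk}

We regard $\HH=\mathbb L^2(G)$ as a \emph{real} Hilbert space with $\langle u,v\rangle=\mathrm{Re}\int u\bar v$, and $W_m$ as standard white noise on it. Subspaces, dimensions and tensor products are real unless stated otherwise. Writing $(\tau f)(g)=f(\tau^{-1}g)$, the model reads $Y_m=\tau_mf^\star+\varepsilon W_m$.

Fix a bi-invariant metric, with Laplace--Beltrami operator $\Delta\ge0$. An irreducible unitary representation $\pi$ has dimension $d_\pi$, eigenvalue $\lambda_\pi$ and \emph{frequency} $\kappa_\pi=(1+\lambda_\pi)^{1/2}$. Let $E_K$ be the complex span of the matrix coefficients of the $\pi$ with $\kappa_\pi\le K$. For $s,A>0$, put
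\[
H_s(G,A)=\{f:\|(1+\Delta)^{s/2}f\|\le A\},\qquad
\R=\inf_{\hat f}\sup_{f^\star\in H_s(G,A)}\EE\|\hat f-f^\star\|^2 .
\]
This Sobolev norm is equivalent to that of \cite{BCG}, where only $s>d/2$ is considered.

\subsection{Regularity assumption on the density $h$}

\begin{hyp}\label{hyp}
For every $\pi$, all singular values of $c_\pi(h)=\int h(g)\pi(g^{-1})\ud g$ lie in $[c\kappa_\pi^{-\nu},C\kappa_\pi^{-\nu}]$.
\end{hyp}

This is the assumption of \cite{BCG}, with $1+\lambda_\pi$ in place of $\lambda_\pi$ to accommodate the trivial representation. Since $h\in\mathbb L^2(G)$, Parseval's identity and (B1) force $\nu>d/2$. Every such $\nu$ occurs, for instance for the kernel of $(1+\Delta)^{-\nu/2}$. Set
\[
\alpha=\min\Big\{1,\frac{2s}{2\nu-d}\Big\},\qquad
\psi_n=\begin{cases}
n^{-\frac{2s}{2s+2\nu+d}}&\text{(R1)}\quad s\ge\nu-d/2,\\[2pt]
n^{-\frac{s}{2s+d}}&\text{(R2)}\quad s<\nu-d/2,\ \ \nu\le d,\\[2pt]
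n^{-\frac{2s}{2s+2\nu+\alpha d}}&\text{(R3)}\quad s<\nu-d/2,\ \ \nu>d.
\end{cases}
\]
In any representation of $G$, let $T_\varphi u=\int\varphi(\tau)\,\tau u\ud\tau$ and $T=T_h$.

\subsection{Construction of the estimator}

Define $K$ by $K^{-2s}=\psi_n$. Let $\tilde f$ be $T^{-1}$ applied to the projection on $E_K$ of the mean of the first $\lfloor n/2\rfloor$ observations. This is the estimator of \cite{BCG}, computed from half the sample. In (R1) we take $\hat f_n=\tilde f$. In (R2) and (R3) we project $\tilde f$ on subspaces learned from the other half.

\paragraph{A refinement step.}
Let $F\subset E_{K'}$ be an invariant subspace. The Lie algebra $\mathfrak g$ acts on $F$ by differentiating translations. For $u\in F$, let
\[
\KK_N(u)=\mathrm{span}\{X_1\cdots X_lu:\ 0\le l\le N,\ X_1,\dots,X_l\in\mathfrak g\}.
\]
By the Poincar\'e--Birkhoff--Witt theorem, $\dim\KK_N(u)\le(N+1)^d$.

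The step takes a subspace $V\subset F$, a scale $1\le L\le K'$, numbers $0<\eta\le b\le A$, and $n'$ observations projected on $F$. Let $\varphi_L$ be the probability density of (B5), supported within distance $1/L$ of the identity. Let $G$ act by conjugation on the symmetric operators on $F$, equipped with the Hilbert--Schmidt norm. For an orthogonal projector $P$ on a subspace of $F$, put
\[
B_P=(T^*)^{-1}T_{\varphi_L}^*P,\qquad
\widehat Q(P)=\frac1{n'}\sum_m\big(\langle B_PY_m,Y_m\rangle-\varepsilon^2\Tr B_P\big).
\]
Let $N=\lceil e^2K'/L\rceil$, and let $P_u$ be the projector on $\KK_N(u)$. Choose an $\eta$-net of the ball of radius $b$ in $V$, contained in that ball and with at most $(3b/\eta)^{\dim V}$ points. Let $\hat u$ maximize $\widehat Q(P_u)$ over the net. The output is $V'=\KK_{2N}(\hat u)$.

\paragraph{Iteration.}
Set $L_*=K^{(2\nu-d-2s)/d}$ in (R2) and $L_*=K^{1-\alpha}$ in (R3). Both $L_*$ and $K/L_*$ are positive powers of $n$. Let
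\[
J=\lfloor\log_2L_*\rfloor,\qquad I=\lfloor\tfrac12\log_2(K/L_*)\rfloor,\qquad K_i=2^{-i}K.
\]
Split $E_K$ into the bands $F_i=E_{K_i}\ominus E_{K_{i+1}}$ for $0\le i<I$, and $F_I=E_{K_I}$. Put $b_i=AK_{i+1}^{-s}$ for $i<I$, and $b_I=A$. Let $j_*=0$ in (R2), $j_*=J$ in (R3), and $w_j=(1+|j-j_*|)^{-2}$. Divide the second half of the sample into $J$ groups of sizes $n_j\ge cnw_j$.

In band $i$, start from $V_{i,0}=F_i$. For $j=1,\dots,J$, obtain $V_{i,j}$ from $V_{i,j-1}$ by the refinement step, using group $j$ and
\[
K'=K_i,\qquad L=2^j,\qquad b=b_i,\qquad \eta=\eta_{ij}=A(2^{-i}w_j\psi_n)^{1/2}.
\]
Finally, $\hat f_n$ is the orthogonal projection of $\tilde f$ on $\bigoplus_iV_{i,J}$. This estimator depends on $s$ and $A$, and we make no claim about its computational cost.

\section{Upper and lower bounds}\label{sec:bounds}

The first theorem holds on every group and for every $s>0$.

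\begin{thm}\label{th:up}
Under Assumption~\ref{hyp},
\[
\sup_{f^\star\in H_s(G,A)}\EE\|\hat f_n-f^\star\|^2\le C\psi_n,
\]
except that the right side is multiplied by $(\log n)^{5/2}$ when $\nu=d$ and $s<d/2$.
\end{thm}

In (R2) and (R3) this bound is smaller than the deconvolution rate by a power of $n$. For example, on the circle with $s=1$ and $\nu=2$, it is $n^{-3/10}$ instead of $n^{-2/7}$. The next theorem gives the lower bounds.

\begin{thm}\label{th:low}
Let Assumption~\ref{hyp} hold.
\begin{enumerate}
\item[(i)] In (R1) and (R2), $\R\ge c\psi_n$ on every group.
\item[(ii)] In (R3), $\R\ge c\psi_n$ if $G$ is a torus. The same holds on every group if
\[
1/\alpha\in(1,3)\cup(4,5)\cup(6,7)\cup\cdots.
\]
\item[(iii)] In (R3), if $2i-1\le1/\alpha\le2i$ for an integer $i\ge2$, then $\R\ge c_\gamma n^{-2s/(2s+2\nu+\gamma d)}$ on every group, for each $0<\gamma<1/(2i)$.
\end{enumerate}
\end{thm}

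Together, the two theorems settle when mean pattern estimation has the rate of deconvolution.

\begin{cor}
On every compact connected Lie group, under Assumption~\ref{hyp},
\[
\R\asymp n^{-\frac{2s}{2s+2\nu+d}}\quad\text{if and only if}\quad s\ge\nu-d/2.
\]
\end{cor}

In the range $s>d/2$ of \cite{BCG}, we obtain $\R\asymp\psi_n$ for all $s$ and $\nu$ on tori, which include the shifted curves model of \cite{BG}. In that range we also obtain it on every group when $\nu\le2d$.

Two cases are not fully resolved. When $\nu=d$ and $s<d/2$, the bounds differ by a logarithmic factor. For nonabelian groups in case (iii), the upper bound has $\alpha\le1/(2i-1)$ where the lower bound has $\gamma<1/(2i)$, and we do not determine the exact rate.

\appendix
\section{Technical appendix}\label{app:proofs}

\subsection{Proof of Theorem \ref{th:up}}

The estimator $\tilde f$ is unbiased for the projection of $f^\star$ on $E_K$. For a unit vector $u\in E_{K'}$ with $K'\le K$, (B2) gives
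\begin{equation}\label{dec}
\Var\langle\tilde f,u\rangle\lesssim n^{-1}(A^2+\varepsilon^2)\|(T^*)^{-1}u\|^2\lesssim K'^{2\nu}/n .
\end{equation}
The part of $f^\star$ outside $E_K$ has squared norm at most $A^2\psi_n$. In (R1) the risk is therefore $\lesssim K^{2\nu+d}/n+\psi_n\lesssim\psi_n$.

For the other regimes we first analyze one refinement step. It is essential that the previous error appears with coefficient $1$.

\begin{lem}\label{lem:step}
Let $f$ be the projection of $f^\star$ on $F$, with $\|f\|\le b$, and let $V$ be fixed. Suppose that $x=(1+\dim V)\log(3b/\eta)/n'\le1$. Then
\[
\EE\dist(f,V')^2\le\dist(f,V)^2+\eta^2+8b^2e^{-N}+CL^\nu N^{d/2}\sqrt x .
\]
\end{lem}

\begin{proof}
The mean of $\widehat Q(P)$ is
\[
Q(P)=\langle B_P,T(f\otimes f)\rangle=\langle P,T_{\varphi_L}(f\otimes f)\rangle=\int\varphi_L(\tau)\|P\tau f\|^2\ud\tau .
\]
By (B2) and (B5), $\|B_{P_u}\|_{HS}\lesssim L^\nu\|P_u\|_{HS}\lesssim L^\nu N^{d/2}$. Each summand of $\widehat Q(P)$ is the sum of three terms: one bounded by $A^2\|B_P\|_{op}$, one conditionally Gaussian with standard deviation at most $2\varepsilon A\|B_P\|_{op}$, and one centered Gaussian quadratic form. Its subexponential norm is thus $\lesssim\|B_P\|_{HS}$. Let $\delta$ be the maximum of $|\widehat Q(P_u)-Q(P_u)|$ over the net. Bernstein's inequality \cite[Section 2.8]{Ver} and a union bound give
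\begin{equation}\label{delta}
\EE\delta\lesssim L^\nu N^{d/2}\sqrt x .
\end{equation}

An element $X\in\mathfrak g$ acts on $F$ as a skew-symmetric operator of norm at most $K'|X|$. For $|X|\le1/L$ and $v\in\KK_{N'}(u)$, Taylor's formula therefore yields
\begin{equation}\label{taylor}
\dist\big(\exp(X)v,\KK_{N'+N}(u)\big)\le\frac{(K'/L)^{N+1}}{(N+1)!}\|v\|\le e^{-N}\|v\| .
\end{equation}
Take a net point $u_0$ within $\eta$ of the projection of $f$ on $V$. Then $\|f-u_0\|^2\le\dist(f,V)^2+\eta^2$. For $\tau$ in the support of $\varphi_L$, \eqref{taylor} with $N'=0$ gives
\[
\dist(\tau f,\KK_N(u_0))^2\le(\|f-u_0\|+be^{-N})^2\le\|f-u_0\|^2+5b^2e^{-N}.
\]
Now $\|f\|^2-Q(P_u)=\int\varphi_L(\tau)\dist(\tau f,\KK_N(u))^2\ud\tau$, and $Q(P_{\hat u})\ge Q(P_{u_0})-2\delta$. Hence some $\tau$ in the support of $\varphi_L$ satisfies, with $v=P_{\hat u}\tau f$,
\[
\|\tau f-v\|^2\le\|f-u_0\|^2+5b^2e^{-N}+2\delta .
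\]
By \eqref{taylor} with $N'=N$, the vector $\tau^{-1}v$ is within $be^{-N}$ of $V'$. Thus $\dist(f,V')^2\le\|\tau f-v\|^2+3b^2e^{-N}$, and \eqref{delta} completes the proof.
\end{proof}

Let $f_i$ be the projection of $f^\star$ on $F_i$, so that $\|f_i\|\le b_i$. At step $j$ in band $i$ we have
\[
N\asymp2^{-j}K_i\ge(K/L_*)^{1/2},\qquad \dim V_{i,j-1}\lesssim N^d,\qquad \log(3b_i/\eta_{ij})\lesssim1+i+|j-j_*| .
\]
For $i=I$, the last bound uses $I\asymp\log n$. Since $K^d\le\sqrt n$, the condition $x\le1$ holds. The terms $e^{-N}$ are smaller than any power of $n$, and $\sum_{i,j}\eta_{ij}^2\lesssim\psi_n$. Apply Lemma~\ref{lem:step} conditionally on the earlier groups, and sum over $j$ and $i$:
\[
\sum_i\EE\dist(f_i,V_{i,J})^2\lesssim\psi_n+\frac{K^d}{\sqrt n}\sum_{j=1}^J2^{j(\nu-d)}(1+|j-j_*|)^{3/2}.
\]
The sum over $j$ is $O(1)$ if $\nu<d$, $O((\log n)^{5/2})$ if $\nu=d$, and $O(L_*^{\nu-d})$ if $\nu>d$. By the definitions, $K^d/\sqrt n=\psi_n$ in (R2), and $K^dL_*^{\nu-d}/\sqrt n=\psi_n$ in (R3).

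Finally, $\tilde f$ is independent of the $V_{i,J}$. By \eqref{dec}, the variance of its projection on them is
\[
\lesssim\sum_i(K_i/L_*)^dK_i^{2\nu}/n\lesssim(K/L_*)^dK^{2\nu}/n=\psi_n .
\]
Adding the two errors and the bias outside $E_K$ proves the theorem.\hfill$\square$

\subsection{Proof of Theorem \ref{th:low}}

By rescaling we may take $\varepsilon=1$. Let $\PP_f$ be the law of one observation, and let $\mu_k(f)=T(f^{\otimes k})=\EE(\tau_1f)^{\otimes k}$. For a random vector $Z$, write $\Var Z=\EE\|Z-\EE Z\|^2$.

\subsubsection{Two information inequalities}

The first inequality is a variant of the moment bound of \cite{BRW}.

\begin{lem}\label{lem:KL}
If $\|f\|,\|f'\|\le1$, then
\[
\KL(\PP_f,\PP_{f'})\le e^{3/2}\sum_{k\ge1}\frac{3^k}{k!}\|\mu_k(f)-\mu_k(f')\|^2 .
\]
\end{lem}

\begin{proof}
The density of $\PP_f$ with respect to $\PP_0$ is $p_f(y)=\int h(\tau)e^{\langle y,\tau f\rangle-\|f\|^2/2}\ud\tau$. With norms taken under $\PP_0$,
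\[
\KL(\PP_f,\PP_{f'})\le\EE_0\frac{(p_f-p_{f'})^2}{p_{f'}}\le\|p_f-p_{f'}\|_4^2\,\|1/p_{f'}\|_2 .
\]
Jensen's inequality gives $\EE_0p_{f'}^{-2}\le e^{3\|f'\|^2}$. The $k$-th Wiener chaos of $p_f-p_{f'}$ has squared norm $\|\mu_k(f)-\mu_k(f')\|^2/k!$. Nelson's hypercontractive inequality \cite[Chapter 5]{Jan} states that $\|\sum_k\Psi_k\|_4^2\le\sum_k3^k\|\Psi_k\|_2^2$ when $\Psi_k$ lies in the $k$-th chaos. The lemma follows.
\end{proof}

Let $F=E_K\ominus E_{K/2}$, so that $\dim F\asymp K^d$. Let $V\subset F$ be an invariant subspace, with dimension $M$, character $\chi$ and orthonormal basis $(\phi_i)$. Consider the prior
\[
f=a\sum_{i=1}^M\omega_i\phi_i,\qquad \omega\text{ uniform on }[-1,1]^M,\qquad a^2M\le c_0K^{-2s},
\]
where $c_0=\min(1,A^2)$. Then $f\in H_s(G,A)$ and $\|f\|\le1$. For $\ell=1,2,4,\dots$, let $U_\ell$ be the part of $V\otimes V$ with frequencies in $(\ell/2,\ell]$. Let $D_\ell=\dim U_\ell$, and let $v_\ell$ be the variance of the component of $\mu_2(f)$ in $U_\ell$. Omitting the terms with $D_\ell=0$, put
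\[
\mathcal J=\sum_\ell D_\ell\log\Big(1+\frac{nv_\ell}{D_\ell}\Big)+n\sum_{k\ne2}\frac{3^k}{k!}\Var\mu_k(f).
\]
The next lemma charges only a logarithmic price for each component of $\mu_2(f)$, however well it can be estimated. The argument is in the spirit of \cite{YB}.

\begin{lem}\label{lem:info}
We have $\R\ge c\,a^2M\exp(-C\mathcal J/M)$.
\end{lem}

\begin{proof}
Let $Y=(Y_1,\dots,Y_n)$ and $Z=\mu_2(f)+n^{-1/2}\Gamma$, where $\Gamma$ is an independent standard Gaussian vector in $V\otimes V$. Mutual information satisfies $\mathcal I(f;Y)\le\mathcal I(f;Z)+\mathcal I(f;Y\mid Z)$. Since Gaussian laws maximize entropy for a given variance \cite[Chapter 8]{CT},
\[
\mathcal I(f;Z)\le\tfrac12\sum_\ell D_\ell\log(1+nv_\ell/D_\ell).
\]
Let $f'$ be a conditionally independent copy of $f$ given $Z$. By convexity and Lemma~\ref{lem:KL},
\[
\mathcal I(f;Y\mid Z)\le n\,\EE\KL(\PP_f,\PP_{f'})\lesssim n\sum_k\frac{3^k}{k!}\,\EE\Var(\mu_k(f)\mid Z).
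\]
For $k\ne2$, bound the expected conditional variance by the variance. For $k=2$, the component in $U_\ell$ contributes at most
\[
\min(v_\ell,D_\ell/n)\le2n^{-1}D_\ell\log(1+nv_\ell/D_\ell).
\]
Hence $\mathcal I(f;Y)\lesssim\mathcal J$.

The conditional entropy of $\omega$ given $Y$ is $M\log2-\mathcal I(f;Y)$. For any estimator $\hat\omega$, it is at most $\frac M2\log(2\pi e\,\EE|\hat\omega-\omega|^2/M)$. Take $\hat\omega_i=\langle\hat f,\phi_i\rangle/a$ to conclude.
\end{proof}

We record some estimates for this prior. Let $\mathbf e=\sum_i\phi_i\otimes\phi_i$, an invariant vector with $\|\mathbf e\|^2=M$. Direct computation gives
\begin{equation}\label{cov}
\EE(f\otimes f)=\tfrac13a^2\mathbf e,\qquad \mathrm{Cov}(f\otimes f)\le a^4\,\mathrm{Id},\qquad \EE\langle\tau f,f\rangle^2\le a^4(\chi(\tau)^2+M).
\end{equation}
By (B2), we also have $\Var\mu_1(f)\lesssim a^2MK^{-2\nu}$ and $v_\ell\lesssim a^4\ell^{-2\nu}D_\ell$. The operator $T$ commutes with permutations of tensor factors. So the Poincar\'e inequality on the cube and (B3) give, with $\tilde h$ the bounded density defined there,
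\begin{equation}\label{poinc}
\Var\mu_k(f)\le k^2a^2\sum_i\EE\|T(\phi_i\otimes f^{\otimes(k-1)})\|^2
=k^2a^2\int\tilde h(\tau)\chi(\tau)\,\EE\langle\tau f,f\rangle^{k-1}\ud\tau .
\end{equation}

\subsubsection{Regimes (R1) and (R2)}

Take $K^{-2s}=\psi_n$, $V=F$ and $a^2=c_0K^{-2s}/M$. Orthogonality of characters gives $\int\chi^2\lesssim M$. For $k\ge2$, \eqref{cov}, \eqref{poinc} and $|\langle\tau f,f\rangle|\le1$ imply
\[
\Var\mu_k(f)\lesssim k^2a^4\int|\chi|(\chi^2+M)^{1/2}\lesssim k^2a^4M .
\]
Using $\log(1+x)\le x$, we get $\mathcal J\lesssim M(na^2K^{-2\nu}+na^4)$. In both regimes $n=K^{2s+d}\min(K^{2\nu},K^{2s+d})$, so $\mathcal J\lesssim M$. Lemma~\ref{lem:info} proves (i).

\subsubsection{Regime (R3) with $\alpha\ge1/2$ on a nonabelian group}\label{sec:rand}

The rank $r$ of $G$ now satisfies $1\le r<d$. Take $K^{-2s}=\psi_n$, $q=K^\alpha$ and $L=K/q$. Then $L\le\sqrt K\le q$ and $n=(Kq)^{2\nu}$.

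Split $F$ orthogonally into complex irreducible summands $F_\iota$. Let $\chi_\iota$ and $\chi_F$ be the characters of $F_\iota$ and $F$ as real representations. By (B1), there are $O(K^{(d+r)/2})$ summands, each of dimension $O(K^{(d-r)/2})$. Moreover, $\int\chi_\iota^2\le4$ and $\int\chi_F^2\lesssim K^d$.

Form $V$ by keeping each summand independently with probability $p=L^{-d}$. Then $\EE M\asymp q^d$ and $\Var M\lesssim q^dK^{(d-r)/2}=o(q^{2d})$. Also, pointwise,
\[
\EE\chi^2\le p^2\chi_F^2+p\sum_\iota\chi_\iota^2 .
\]
In particular $\EE\int\chi^2\lesssim q^d$. Let $\mathsf k_t$ be the heat kernel. Since $D_\ell\le e\int\mathsf k_{1/\ell^2}\chi^2$, (B4) gives
\[
\EE D_\ell\lesssim p^2K^d\ell^d+pK^{(d+r)/2}\ell^{d-r}\lesssim q^d\big[(\ell/L)^d+(\ell/L)^{d-r}\big].
\]
Because $0<d-r<d<2\nu$, summing over dyadic $\ell$ yields
\begin{equation}\label{rank}
\EE\sum_\ell D_\ell\log\big(1+(L/\ell)^{2\nu}\big)\lesssim q^d .
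\end{equation}
By (B3), all integrals $\int\tilde h\chi_\iota\chi_{\iota'}\chi_{\iota''}$ are nonnegative, and
\begin{align}
\EE\int\tilde h\chi^3&\le p^3\int\tilde h\chi_F^3+3p^2\sum_\iota\int\tilde h\chi_\iota^2\chi_F+p\sum_\iota\int\tilde h\chi_\iota^3\nonumber\\
&\lesssim p^3K^{2d}+p^2K^{3d/2}+pK^d\lesssim q^d(q^2/K)^d .\label{cube}
\end{align}
By the Chebyshev and Markov inequalities, we can fix a realization $V$ with $M\asymp q^d$ and $\int\chi^2\lesssim M$, for which \eqref{rank} and \eqref{cube} hold without expectations.

Take $a^2=c_0K^{-2s}/M\asymp q^{-2\nu}$. Then $na^2\asymp K^{2\nu}$ and $na^4\asymp L^{2\nu}$. Hence $n\Var\mu_1(f)\lesssim M$, and by \eqref{rank} the first sum in $\mathcal J$ is $O(M)$.

For $k=3$, use \eqref{cov} in the middle expression of \eqref{poinc}, together with the invariance of $\mathbf e$:
\[
n\Var\mu_3(f)\lesssim na^6\Big(\int\tilde h\chi^3+M^2K^{-2\nu}\Big)\lesssim M(K/q^2)^{2\nu-d}+a^4M^2\lesssim M .
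\]
For $k\ge4$, use $|\chi|\le M$, $|\langle\tau f,f\rangle|\le a^2M\le1$ and \eqref{cov}:
\[
n\Var\mu_k(f)\lesssim k^2na^8M^3\lesssim k^2MK^{2\nu}q^{2d-6\nu}\lesssim k^2M,
\]
since $d\le\nu$ and $q^2\ge K$. Thus $\mathcal J\lesssim M$, and Lemma~\ref{lem:info} gives $\R\gtrsim\psi_n$.

\subsubsection{Test functions with separated frequencies}

The remaining cases follow from one construction.

\begin{prop}\label{prop}
Suppose that $\alpha<1$. Let $\theta=0$ if $G$ is a torus and $\theta=1/2$ otherwise. Let $0<\gamma\le\alpha$, and suppose that every integer $i\ge1$ satisfies
\begin{equation}\label{cond}
i\gamma<1-\theta\qquad\text{or}\qquad(2i-1)\alpha>1 .
\end{equation}
Then $\R\gtrsim n^{-2s/(2s+2\nu+\gamma d)}$.
\end{prop}

\begin{proof}
Let $K=n^{1/(2s+2\nu+\gamma d)}$, and let $q$ be a prime in $[K^\gamma,2K^\gamma]$. Put $M=q^d$ and $a^2=c_1K^{-2s}/M$, with $c_1>0$ small. Since $2s=\alpha(2\nu-d)$,
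\begin{equation}\label{sizes}
na^2\le K^{2\nu},\qquad a^2M\le K^{-2s},\qquad a^2\lesssim q^{-2\nu}.
\end{equation}
Fix an integer $i_0\ge\nu/(2s)$. By \eqref{cond}, there is $\eta>0$ such that each $i\le i_0$ satisfies
\[
\text{(a)}\ \ i\gamma+2\eta\le1-\theta\qquad\text{or}\qquad\text{(b)}\ \ (2\nu-d)\big((2i-1)\alpha-1\big)\ge d\eta .
\]
For $i=1$, alternative (a) holds. Put $\varrho=K^{\theta+\eta}$. We write $O(K^{-\infty})$ for a quantity that is uniformly $O(K^{-p})$ for every $p$.

\medskip\noindent\textbf{Choice of the frequencies.}
We use a multiscale form of the classical power-sum construction of Sidon sets, which goes back to \cite{ET}. Identify $\mathfrak g$ isometrically with $\mathbb R^d$, and identify the field $\mathbb F$ with $q^d$ elements additively with $(\mathbb Z/q)^d$. Let $[y]\in\{0,\dots,q-1\}^d$ represent $y\in\mathbb F$. With $B=4i_0q$ and $e_1$ the first basis vector, put
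\[
\xi_x=K\Big(e_1+\sum_{t=1}^{i_0}B^{-t}[x^t]\Big),\qquad x\in\mathbb F,\qquad\text{and}\qquad \ell_i=\tfrac12KB^{-i}\asymp Kq^{-i}.
\]
Then $|\xi_x|\lesssim K$, and two properties hold.
\begin{enumerate}
\item[(S1)] A signed sum of at most $2i_0$ of the $\xi_x$, with unequal numbers of plus and minus signs, has norm at least $K/2$.
\item[(S2)] For $i\le i_0$, the sums of the $\xi_x$ over two distinct multisets of size $i$ are at distance at least $\ell_i$.
\end{enumerate}
For (S1), the first coordinate of each $\xi_x/K$ is within $1/(4i_0)$ of $1$. For (S2), let $u_t\in\mathbb Z^d$ be the difference of the sums of $[x^t]$ over the two multisets, so that $|u_t|_\infty\le B/4$. Since $q>i_0$, Newton's identities show that the first $i$ power sums determine a multiset of size $i$ in $\mathbb F$. Hence the first nonzero $u_t$ has $t\le i$, and $|\sum_tB^{-t}u_t|_\infty\ge B^{-i}/2$. Note that $\ell_i\ge\varrho$ under (a).

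\medskip\noindent\textbf{Choice of the test functions.}
On a torus, let $\phi_x$ be a character whose frequency vector is closest to $\xi_x$. Otherwise, let $\phi_x$ be the wave packet of norm one given by
\[
\phi_x(\exp Z)=c_K\,\beta(\sqrt KZ)\,e^{\mathrm i\xi_x\cdot Z}
\]
near the identity and by zero elsewhere, where $\beta$ is the bump function of (B5). For a unit vector $X\in\mathfrak g$, consider the self-adjoint operators
\[
D_Xu(g)=-\mathrm i\,\partial_tu(\exp(tX)g)|_{t=0},\qquad D'_Xu(g)=-\mathrm i\,\partial_tu(g\exp(tX))|_{t=0}.
\]
For $D\in\{D_X,D'_X\}$ and every integer $p\ge0$,
\begin{equation}\label{loc}
\|(D-\xi_x\cdot X)^p\phi_x\|\le C_pK^{p\theta},\qquad\|\Delta^p\phi_x\|\le C_pK^{2p}.
\end{equation}
This is clear on a torus. In general, $D=-\mathrm i(\partial_X+\sigma(Z)\cdot\nabla)$ in exponential coordinates, with $\sigma$ smooth and $\sigma(0)=0$. Since $|\xi_x|\lesssim K$, the operator $K^{-1/2}(D-\xi_x\cdot X)$ sends $b(\sqrt KZ)e^{\mathrm i\xi_x\cdot Z}$ to a function of the same form. The new amplitude is supported in the support of $b$, and its derivatives are bounded in terms of those of $b$, uniformly in $K$. Iterating proves the first bound. The second follows by differentiation.

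For $x\ne y$, take $X$ in the direction of $\xi_x-\xi_y$. Let $\Pi$ be the spectral projector of $D'_X$ on the values below $(\xi_x+\xi_y)\cdot X/2$. Since $\ell_1\ge\varrho$, \eqref{loc} shows that $\|\Pi\phi_x\|$ and $\|(1-\Pi)\phi_y\|$ are $O(K^{-\infty})$. The projector commutes with all $\tau\in G$ and with $\Delta$. Consequently
\begin{equation}\label{orth}
\int(\tau\phi_x)\overline{\phi_y}=O(K^{-\infty}),\qquad\int\big((1+\Delta)^s\phi_x\big)\overline{\phi_y}=O(K^{-\infty}).
\end{equation}

For $\omega\in\{-1,1\}^{\mathbb F}$, put $f_\omega=a\sum_x\omega_x\phi_x$. By \eqref{loc} and \eqref{orth}, a small $c_1$ ensures that $f_\omega\in H_s(G,A)$ and $\|f_\omega\|\le K^{-s}$. Also, $\|f_\omega-f_{\omega'}\|^2$ is at least $2a^2$ times the Hamming distance between $\omega$ and $\omega'$. By Assouad's lemma \cite[Section 2.7]{Tsy}, $\R\gtrsim a^2M\asymp K^{-2s}$ provided that $n\KL(\PP_{f_\omega},\PP_{f_{\omega'}})\lesssim1$ whenever $\omega$ and $\omega'$ differ at a single point $x_0$. By Lemma~\ref{lem:KL}, it suffices to prove, uniformly in $k$, that
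\[
S_k:=n\|\mu_k(f_\omega)-\mu_k(f_{\omega'})\|^2\lesssim k^2 .
\]
For $k>2i_0$, this follows from $S_k\le4k^2na^2K^{-2s(k-1)}$ and \eqref{sizes}. Fix $k\le2i_0$ from now on.

\medskip\noindent\textbf{Control of one tensor product.}
Write $\phi^+=\phi$ and $\phi^-=\bar\phi$. For $\epsilon\in\{\pm\}^k$ and $\mathbf x\in\mathbb F^k$, put
\[
\Phi_{\epsilon,\mathbf x}=\bigotimes_{t=1}^k\phi_{x_t}^{\epsilon_t}\in\mathbb L^2(G^k),\qquad \zeta_{\epsilon,\mathbf x}=\sum_{t=1}^k\epsilon_t\xi_{x_t},
\]
where the tensor product is complex and $G$ acts diagonally. Dropping the indices, we claim that
\begin{equation}\label{one}
\|T\Phi\|^2\lesssim K^{-\theta d}\quad\text{always},\qquad\|T\Phi\|^2\lesssim|\zeta|^{-2\nu}\quad\text{if }|\zeta|\ge\varrho .
\end{equation}
The first bound is trivial for $\theta=0$. For $\theta=1/2$ it follows from (B3), because $\langle\tau\Phi,\Phi\rangle=0$ unless $\tau$ is within $2K^{-1/2}$ of the identity.

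For the second bound, take $X=\zeta/|\zeta|$, and let $D_X$ and $\Delta$ refer to the diagonal action. By \eqref{loc}, $\|(D_X-|\zeta|)^p\Phi\|\lesssim K^{p\theta}$ for each $p$. So the spectral part of $\Phi$ where $D_X\le|\zeta|/2$ is $O(K^{-\infty})$. The Casimir operator $\Delta$ commutes with $D_X$ and dominates $D_X^2$. Now (B2) and $|\zeta|\lesssim K$ give the claim.

\medskip\noindent\textbf{Control of $S_k$.}
The complexification of $\HH$ is $\HH\oplus\overline\HH$, so a real tensor of order $k$ splits into $2^k$ components indexed by $\epsilon$. Expand each component, and discard the cross terms by \eqref{orth} and (B3). This gives
\[
S_k\lesssim na^{2k}\sum_\epsilon\sum_{\mathbf x}\|T\Phi_{\epsilon,\mathbf x}\|^2+O(K^{-\infty}),
\]
where $\mathbf x$ runs over the tuples in which $x_0$ occurs an odd number of times. There are at most $kM^{k-1}$ of these. By (S1) and \eqref{one}, a pattern $\epsilon$ with unequal numbers of signs contributes $\lesssim na^{2k}M^{k-1}K^{-2\nu}\le1$.

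Now let $k=2i$, and let $\epsilon$ have $i$ signs of each kind. Fix a position where $x_0$ occurs, and all other entries with the same sign. There are $O(M^{i-1})$ choices. By parity, the remaining $i$ entries form a multiset different from the fixed one. By (S2), the resulting points $\zeta$ form an $\ell_i$-separated set at distance at least $\ell_i$ from $0$, and each arises at most $i!$ times. So the number of completions with $|\zeta|\le R$ is $\lesssim(R/\ell_i)^d$ for every $R>0$. Since $2\nu>d$, it follows that
\[
\sum_{|\zeta|\ge R}|\zeta|^{-2\nu}\lesssim\ell_i^{-d}R^{d-2\nu}.
\]
Under (a), all these points satisfy $|\zeta|\ge\ell_i\ge\varrho$. By \eqref{one} and \eqref{sizes}, the contribution of $\epsilon$ is
\[
\lesssim na^{4i}M^{i-1}\ell_i^{-2\nu}\lesssim q^{-2\nu(2i-1)+d(i-1)+2\nu i}=q^{-(2\nu-d)(i-1)}\le1 .
\]
Under (b), split the sum at $|\zeta|=\varrho$ and use both bounds in \eqref{one}. The contribution is
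\[
\lesssim na^{4i}M^{i-1}\ell_i^{-d}\big(\varrho^dK^{-\theta d}+\varrho^{d-2\nu}\big)
\lesssim K^{2\nu-d+d\eta}(a^2M)^{2i-1}\le K^{d\eta-(2\nu-d)((2i-1)\alpha-1)}\le1 .
\]
Hence $S_k\lesssim1$, which proves the proposition.
\end{proof}

\subsubsection{Conclusion}

On a torus, \eqref{cond} holds with $\gamma=\alpha$. Indeed, if $i\alpha\ge1$, then $i\ge2$ and $(2i-1)\alpha>1$.

On a nonabelian group, Section~\ref{sec:rand} covers $1/\alpha\in(1,2]$. If $2j<1/\alpha<2j+1$ for an integer $j\ge1$, then \eqref{cond} holds with $\gamma=\alpha$: the first alternative applies for $i\le j$ and the second for $i>j$. This proves (ii).

If $2j-1\le1/\alpha\le2j$ and $\gamma<1/(2j)$, then $\gamma\le\alpha$ and the same division verifies \eqref{cond}. This proves (iii).\hfill$\square$

\section{Background on harmonic analysis}\label{app:back}

See \cite{BD} for the representation theory used below. Let $r$ be the rank of $G$. Then $r=d$ if and only if $G$ is a torus.

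\medskip\noindent\textbf{(B1) Counting representations.}
Weyl's law, recalled in \cite{BCG}, gives $\dim E_K\sim cK^d$ as $K\to\infty$. The description of representations by highest weights and Weyl's dimension formula give
\[
\#\{\pi:\kappa_\pi\le K\}\lesssim K^r,\qquad d_\pi\lesssim\kappa_\pi^{(d-r)/2}.
\]

\noindent\textbf{(B2) The operator $T$.}
In a unitary representation, let $\Delta=-\sum_lX_l^2$ be the Casimir operator, where $(X_l)$ is an orthonormal basis of $\mathfrak g$. On each copy of $\pi$, it acts as $\lambda_\pi$, and $T_\varphi$ acts as $c_\pi(\varphi)^*$ for real $\varphi$. Assumption~\ref{hyp} therefore gives
\[
\|Tu\|\asymp\|T^*u\|\asymp\|(1+\Delta)^{-\nu/2}u\|,
\]
with constants independent of the representation. Real representations are covered by complexification.

\medskip\noindent\textbf{(B3) Traces.}
The density $\tilde h$ of $\tau_2^{-1}\tau_1$ is bounded by $\|h\|^2$. For an orthogonal representation $U$, of finite dimension in the second identity,
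\[
\|Tu\|^2=\int\tilde h(\tau)\langle\tau u,u\rangle\ud\tau,\qquad \|T|_U\|_{HS}^2=\int\tilde h\chi_U .
\]
The map $u(g)\mapsto g^{-1}u(g)$ on $U$-valued functions identifies $U\otimes\HH$ with $\dim U$ copies of $\HH$. For every finite-dimensional invariant $F\subset\HH$, it follows that
\[
0\le\int\tilde h\chi_U\chi_F\le2\|h\|^2\dim U .
\]

\noindent\textbf{(B4) The heat kernel.}
The heat kernel $\mathsf k_t$ is central, and $\Tr(e^{-t\Delta}|_U)=\int\mathsf k_t\chi_U$. For $t\le1$ it satisfies the Gaussian bound \cite{VSC}
\[
0<\mathsf k_t(g)\lesssim t^{-d/2}e^{-c\dist(g,1)^2/t}.
\]
The numerator in Weyl's character formula is bounded by the order of the Weyl group. With $\mathbb T$ a maximal torus, Weyl's integration formula thus gives, uniformly in $\pi$,
\[
\int_G\mathsf k_t|\chi_\pi|^2\lesssim\int_{\mathbb T}\mathsf k_t\lesssim t^{-(d-r)/2}.
\]

\noindent\textbf{(B5) A smooth approximate identity.}
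Fix a nonzero smooth function $\beta\ge0$ on $\mathfrak g$, supported in a centered ball of radius smaller than $1$ and than the injectivity radius. For $L\ge1$, let $\varphi_L$ be the probability density proportional to $\beta(LZ)$ at $\exp Z$, and zero elsewhere. Differentiation gives $\|(1+\Delta)^p\varphi_L\|_{\mathbb L^1}\le C_pL^{2p}$. Taking an integer $p\ge\nu/2$, we obtain
\[
\|c_\pi(\varphi_L)\|_{op}\le\min\{1,C_p(L/\kappa_\pi)^{2p}\}\lesssim(L/\kappa_\pi)^\nu .
\]

\begin{thebibliography}{99}\small
\bibitem{ABL} E. Abbe, T. Bendory, W. Leeb, J. M. Pereira, N. Sharon and A. Singer. Multireference alignment is easier with an aperiodic translation distribution. \emph{IEEE Trans. Inform. Theory} 65 (2019), 3565--3584.
\bibitem{ALSS} O. Al-Ghattas, A. Little, D. Sanz-Alonso and M. Sweeney. Functional multi-reference alignment via deconvolution. arXiv:2506.12201.
\bibitem{BRW} A. S. Bandeira, P. Rigollet and J. Weed. Optimal rates of estimation for multi-reference alignment. arXiv:1702.08546.
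\bibitem{BEK} T. Bendory, D. Edidin, J. Katz, S. Kreymer and N. Sharon. Provable orbit recovery over SO(3) from the non-uniform second moment. arXiv:2602.20590.
\bibitem{BCG} J. Bigot, C. Christophe and S. Gadat. Random action of compact Lie groups and minimax estimation of a mean pattern. \emph{IEEE Trans. Inform. Theory} 58 (2012), 3509--3520. arXiv:1110.2961.
\bibitem{BG} J. Bigot and S. Gadat. A deconvolution approach to estimation of a common shape in a shifted curves model. \emph{Ann. Statist.} 38 (2010), 2422--2464.
\bibitem{BD} T. Br\"ocker and T. tom Dieck. \emph{Representations of Compact Lie Groups}. Springer, 1985.
\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{DFZ} Z. Dou, Z. Fan and H. Zhou. Rates of estimation for high-dimensional multi-reference alignment. arXiv:2205.01847.
\bibitem{ET} P. Erd\H os and P. Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{J. London Math. Soc.} 16 (1941), 212--215.
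\bibitem{Gre} U. Grenander. \emph{General Pattern Theory}. Clarendon Press, 1993.
\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KK} J.-Y. Koo and P. T. Kim. Asymptotic minimax bounds for stochastic deconvolution over groups. \emph{IEEE Trans. Inform. Theory} 54 (2008), 289--298.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon. \emph{Analysis and Geometry on Groups}. Cambridge University Press, 1992.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27 (1999), 1564--1599.
\end{thebibliography}
\end{document}
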